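\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\price}{\mathsf{price}}
\newcommand{\pat}[4]{({#1}{#2}{#3}{#4})}

\title{Minimum Latency is Strongly NP-Hard \\ on Caterpillars and on Trees of Diameter Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the traveling repairman problem on a line is strongly NP-hard when jobs have processing times, even without weights, release times or deadlines. This settles a case left open by Tsitsiklis in 1992. The same reduction shows that minimizing total completion time on one machine with family setup times is strongly NP-hard, even when all setup times are equal. It follows that the minimum latency problem is strongly NP-hard on caterpillars and on trees of diameter four. The reduction rests on a structural theorem, which we prove with the perturbation argument that Chrobak, Golin, Munro and Young used to break ties in optimal search trees.
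\end{abstract}

\section{Introduction}\label{sec:intro}

A server that must visit a set of customers can be judged by the length of its route or by how long the customers wait. The second criterion gives the \emph{minimum latency problem}, also called the \emph{traveling repairman problem}, which asks for an order that minimizes the sum of the times at which the customers are served. It is a basic model in vehicle routing, in search, and in scheduling with changeover times. Its best-known tractable case is the line, which Afrati et al.~\cite{Afrati} solved in 1986 with an $O(n^2)$-time dynamic program.

That algorithm assumes that service takes no time. When Tsitsiklis~\cite{Tsitsiklis} classified routing problems on the line in 1992, he left open the case in which jobs have processing times and there are no time windows. This case is essentially the minimum latency problem on \emph{caterpillars}, that is, paths with pendant edges. Sitters~\cite{Sitters02} proved minimum latency strongly NP-hard on general trees, but his proof does not cover caterpillars. Nor does it cover trees of diameter four, which model an even older question: minimizing total completion time on one machine when switching between \emph{families} of jobs requires a setup. Monma and Potts~\cite{MonmaPotts} solved that problem in 1989 for any fixed number of families and left the general case open (see also~\cite{PottsKovalyov,DivakaranSaks}). To our knowledge, none of these questions has been answered since.

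\paragraph{Difficulties introduced by processing times.}
If service is instantaneous, the server has no reason to pass a job without serving it. On a line, the jobs served so far then always form an interval, so there are only $O(n^2)$ subproblems. With processing times, it can pay to pass a long job and return for it later. The served jobs now form an interval with holes, and the natural dynamic program has exponentially many states.

\paragraph{Greedy orders and ties.}
Intervals with holes also arise in search trees that use equality tests, and there the difficulty has been overcome. Anderson et al.~\cite{Anderson} showed that a greedy rule (test a heaviest key) determines the holes, up to ties. Ties alone can still produce exponentially many subproblems. Chrobak, Golin, Munro and Young~\cite{CGMY} disposed of them with a perturbation argument. An optimal solution of a slightly perturbed instance is also optimal for the original one, so a perturbation acts as a tie-breaking rule, and by choosing it well they showed that any fixed rule will do.

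The repairman has a greedy rule too. If travel times are negligible, he should serve the shortest job first~\cite{Smith}, and again only the ties remain to be decided.

\paragraph{New results.}
We use the argument of~\cite{CGMY} in the opposite direction, choosing a perturbation that makes the ties \emph{hard} to break. We start from a trivial instance in which all jobs sit at one point and many pairs of processing times are tied. We then move the jobs slightly apart and add a few jobs of very small weight. An optimal tour of the perturbed instance must remain optimal for the original one, so its only freedom in ordering the original jobs is to break the ties. Our structural theorem (Theorem~\ref{thm:main}) says that the way it breaks them spells out a cheapest satisfying assignment of a given 2-CNF formula. We deduce that the following problems are strongly NP-hard:
\begin{itemize}
\item the traveling repairman problem on a line with processing times (Corollary~\ref{cor:line});
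\item total completion time with family setup times, $1\,|\,s_f\,|\sum C_j$, even with equal setup times (Corollary~\ref{cor:setup});
\item minimum latency on caterpillars, and on trees of diameter four (Corollary~\ref{cor:mlp}).
\end{itemize}
The bound on the diameter is tight, as diameter three is solvable in polynomial time~\cite{Blum}. Also, unless $\mathrm{P}=\mathrm{NP}$, the approximation scheme for trees in~\cite{Sitters21} cannot be made fully polynomial on either class.

\paragraph{Other related work.}
Minimum latency is solvable in polynomial time on trees with unit edge lengths~\cite{Minieka,Blum} and on trees with a bounded number of leaves~\cite{KPY}. Earlier hardness results for the line use time windows. With deadlines the problem is NP-hard~\cite{Afrati}, and with both deadlines and processing times it is strongly NP-hard~\cite{Bock}. For family setups, Divakaran and Saks~\cite{DivakaranSaks} gave a constant-factor approximation.

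Two ingredients of our proof are familiar. Drawing positive clauses on one side of a line of variables and negative clauses on the other is the format of monotone rectilinear satisfiability~\cite{deBerg}. Replacing a weighted job by many identical copies is a standard device in hardness proofs for latency problems.

\paragraph{Formal problem statement.}
An \emph{instance} $I$ consists of a tree with positive edge lengths, an origin vertex $o$, and a set of jobs. Job $j$ is located at a vertex $v_j$ and has a processing time $p_j\ge0$ and a positive integer weight $w_j$. Let $d$ denote distance in the tree. A \emph{tour} is an ordering $\sigma=(j_1,j_2,\ldots)$ of the jobs. Taking $v_{j_0}=o$, its completion times and its cost are
\[
C_{j_t}=\sum_{s=1}^{t}\bigl(d(v_{j_{s-1}},v_{j_s})+p_{j_s}\bigr),
\qquad
\cost(\sigma)=\sum_j w_jC_j .
\]
Let $\opt(I)$ be the minimum cost of a tour.

\paragraph{The three variants.}
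In the \emph{traveling repairman problem on a line with processing times}, the tree is a path and all weights are $1$. In the \emph{minimum latency problem}, each vertex holds exactly one job, with weight $1$ and processing time $0$. In $1\,|\,s_f\,|\sum C_j$, unit-weight jobs are partitioned into families and processed on one machine. A setup of length $s_f$ is needed before a job of family $f$, unless the preceding job also belongs to $f$.

\section{The Reduction}\label{sec:reduction}

We reduce from minimum-price satisfiability of 2-CNF formulas that have a suitable layout. A \emph{spider formula} $\varphi$ is a satisfiable formula with variables $x_1,\ldots,x_m$ and $r$ clauses, each the disjunction of two literals of distinct variables. Each variable $x_i$ has a \emph{price} $\pi_i\in\{0,1\}$. Each of the $2m$ literals is assigned a \emph{leg}, from some finite set, and a \emph{level} in $\{1,\ldots,r+1\}$, subject to two conditions:
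\begin{description}
\item[(S1)] The literals $x_i$ and $\neg x_i$ have different legs.
\item[(S2)] If a clause consists of a literal of $x_i$ and a literal of $x_k$, where $i<k$, then these two literals have the same leg. Every literal on that leg whose variable is $x_l$, with $i<l<k$, has a smaller level than both of them.
\end{description}
An assignment $x$ has $\price(x)=\sum_i\pi_ix_i$. Let $\opt(\varphi)\le m$ be the minimum price of a satisfying assignment. Appendix~\ref{sec:formulas} derives the following from the hardness of vertex cover.

\begin{lemma}\label{lem:formulas}
Given a spider formula $\varphi$ and an integer $\kappa$, deciding whether $\opt(\varphi)\le\kappa$ is NP-hard in each of these cases: {\rm(a)} there are only two legs; {\rm(b)} all levels are $1$.
\end{lemma}

\paragraph{The instance.}
Fix $\varphi$ and let $D=30rm^3+m+1$. The tree of the instance $I_\varphi$ consists of one path for each leg. These paths start at the origin $o$ and are otherwise disjoint, and every edge has length $D$. A literal of level $\lambda$ is identified with the vertex of its leg at distance $\lambda D$ from $o$. Each path ends at its farthest literal. Put
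\[
a_i=d(o,x_i),\qquad b_i=d(o,\neg x_i),\qquad n_i=5(m-i+1).
\]

Each variable $x_i$ has five \emph{heavy} jobs. A heavy job $j$ has weight $M$ and processing time $Mq_j+\delta_j$, where $M$ is specified below. Its location, its \emph{size} $q_j$, and its \emph{offset} $\delta_j$ are as follows.
\[
\begin{array}{l|c|c|l}
\text{job} & \text{location} & q_j & \delta_j\\ \hline
\text{early} & x_i & (6i-4)m & \delta_i^+=(2n_i-4)b_i+\pi_i\\
\text{early} & \neg x_i & (6i-4)m & \delta_i^-=(2n_i-4)a_i\\
\text{late} & x_i & (6i-2)m & 0\\
\text{late} & \neg x_i & (6i-2)m & 0\\
\text{separator} & o & 6im & 0
\end{array}
\]
Each clause $\gamma$, with variables $x_i$ and $x_k$, has one \emph{light} job, which we also call $\gamma$. It has weight $1$ and processing time
\[
p_\gamma=3(i+k-1)m .
\]
It is located at whichever of the clause's two literals is nearer to $o$. (If their levels are equal, they are the same vertex.)

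Finally, let $J=5m+r$ be the number of jobs. Let $U$ be the sum of $6m^2$, the largest offset, and the largest distance in the tree. Set $M=J^2U+1$.

\paragraph{Correctness.}
Theorem~\ref{thm:main} in Section~\ref{sec:structure} gives an integer $\Theta$, computable in polynomial time, such that for every integer $\kappa$,
\begin{equation}\label{eq:threshold}
\opt(\varphi)\le\kappa \iff \opt(I_\varphi)<\Theta+(\kappa+1)M .
\end{equation}

\paragraph{Size.}
The quantities $D$, $\delta_i^\pm$, $U$ and $M$ are each defined from the preceding ones, and all are polynomial in $m+r$. So every number in $I_\varphi$ is a polynomially bounded integer. In particular, we can afford to remove the weights. The next lemma is proved in Appendix~\ref{sec:split}.

\begin{lemma}\label{lem:split}
Given an instance $I$ and a positive integer $\Gamma$, form $I^\Gamma$ by replacing each job $j$ with $\Gamma w_j$ unit-weight copies, each located at $v_j$ and having processing time $p_j/(\Gamma w_j)$. Then
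\[
\opt(I^\Gamma)=\Gamma\,\opt(I)-\tfrac12\sum_j p_j(\Gamma w_j-1).
\]
This cost is attained by following an optimal tour of $I$ and serving the copies of each job consecutively.
\end{lemma}

\begin{corollary}\label{cor:line}
The traveling repairman problem on a line with processing times is strongly NP-hard.
\end{corollary}
\begin{proof}
If $\varphi$ has two legs, the tree of $I_\varphi$ is a path. Apply Lemma~\ref{lem:split} with $\Gamma=1$, and multiply all lengths and processing times by $M$ to make them integers. The claim follows from~\eqref{eq:threshold} and Lemma~\ref{lem:formulas}(a).
\end{proof}

\paragraph{Extension to setups and to minimum latency.}
To \emph{hang} a job $j$ at length $\ell\le p_j/2$, attach a new edge of length $\ell$ to $v_j$, move $j$ to the new leaf, and decrease $p_j$ by $2\ell$. In every tour, this decreases $C_j$ by $\ell$ and changes no other completion time.

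\begin{corollary}\label{cor:setup}
The problem $1\,|\,s_f\,|\sum C_j$ is strongly NP-hard, even when all setup times are equal.
\end{corollary}
\begin{proof}
If all levels of $\varphi$ are $1$, the tree of $I_\varphi$ is a star with edges of length $D$. Hang each separator at length $D$. This is possible because its processing time is at least $M>2D$, and it changes the cost of every tour by the same amount. All jobs are now at leaves. Apply Lemma~\ref{lem:split} with $\Gamma=1$.

Let the jobs at each leaf form a family with setup time $2D$. Travel between distinct leaves takes exactly one setup time, while the initial trip from $o$ takes $D$ instead of $2D$. So, for any order of the jobs, each completion time on the machine exceeds the one in the tour by exactly $D$. Scale all times by $M$, and apply~\eqref{eq:threshold} and Lemma~\ref{lem:formulas}(b).
\end{proof}

\begin{corollary}\label{cor:mlp}
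The minimum latency problem is strongly NP-hard on caterpillars, and on trees of diameter at most four (that is, with at most four edges on any path).
\end{corollary}
\begin{proof}
Let $V$ be the number of vertices in the tree of $I_\varphi$. No completion time in any tour of $I_\varphi$ exceeds $T=JU(M+1)$. Apply Lemma~\ref{lem:split} with $\Gamma=VT+1$, and hang every copy at half its processing time. The resulting tree is a caterpillar in case~(a) of Lemma~\ref{lem:formulas}, and has diameter at most four in case~(b). Each new leaf holds one job, with weight $1$ and processing time $0$. The optimal cost of serving just these leaves is
\[
\Lambda=\Gamma\Bigl(\opt(I_\varphi)-\tfrac12\sum_j w_jp_j\Bigr),
\]
where the sum is over the jobs of $I_\varphi$.

The minimum latency problem also counts the $V$ old vertices, which cannot lower the optimum. The optimal tour given by Lemma~\ref{lem:split} reaches the end of every leg by time $T$. So it passes all the old vertices by that time, and can serve them without delaying anything. Hence the minimum latency lies in $[\Lambda,\Lambda+\Gamma)$. For any integer $\Theta'$, it is therefore less than $\Gamma(\Theta'-\frac12\sum_jw_jp_j)$ if and only if $\opt(I_\varphi)<\Theta'$. Multiplying all lengths by $2\Gamma M$ makes them polynomially bounded positive integers. Now apply~\eqref{eq:threshold} and Lemma~\ref{lem:formulas}.
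\end{proof}

\section{Statement and Proof of Theorem~\ref{thm:main}}\label{sec:structure}

Fix a spider formula $\varphi$. Call a tour of $I_\varphi$ \emph{sorted} if it serves the heavy jobs in order of nondecreasing size. Such a tour serves the five heavy jobs of $x_1$, then those of $x_2$, and so on. Within each such \emph{block}, the two early jobs come first, then the two late jobs, then the separator.

Write $+$ for a job at $x_i$ and $-$ for a job at $\neg x_i$. The first four jobs of block $i$ follow one of the patterns $\pat+--+$, $\pat-++-$, $\pat+-+-$, $\pat-+-+$. A sorted tour \emph{encodes} the assignment $x$ if block $i$ has pattern $\pat+--+$ whenever $x_i=1$, and $\pat-++-$ whenever $x_i=0$. In that case the first early job and the last late job of each block are both at the \emph{true} literal.

\begin{theorem}\label{thm:main}
Every optimal tour of $I_\varphi$ is sorted and encodes a minimum-price satisfying assignment of $\varphi$. Moreover, for an integer $\Theta$ computable from $\varphi$ in polynomial time,
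\[
\Theta+M\,\opt(\varphi)\;\le\;\opt(I_\varphi)\;<\;\Theta+M(\opt(\varphi)+1).
\]
\end{theorem}

\begin{proof}
To see the plan, divide all weights, lengths and processing times by $M$ and imagine that $M\to\infty$. The light jobs, the offsets and the distances vanish. What remains is $5m$ unit-weight jobs at one point, with processing times $q_j$, and the optimal tours of that instance are the sorted ones. As in~\cite[Theorem~1]{CGMY}, an optimal tour of the perturbed instance must be one of these. The first-order term in $1/M$ then decides among them.

Formally, fix any tour $\sigma$ and write $C_j=M\alpha_j+\beta_j$. Here $\alpha_j$ is the total size of the heavy jobs up to and including $j$. The term $\beta_j$ is the total of the distances, offsets and light processing times up to and including $j$. Both are integers in $[0,JU]$. Then
\begin{equation}\label{eq:expand}
\cost(\sigma)=M^2A(\sigma)+M\,B(\sigma)+R(\sigma),
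\end{equation}
where
\[
A=\sum_{j\text{ heavy}}\alpha_j,\qquad
B=\sum_{j\text{ heavy}}\beta_j+\sum_{j\text{ light}}\alpha_j,\qquad
R=\sum_{j\text{ light}}\beta_j .
\]
All three are nonnegative integers, and $B,R\le J^2U=M-1$.

Let $h_1,\ldots,h_{5m}$ be the heavy jobs in the order of $\sigma$, and put $N_t=5m+1-t$. Then $A(\sigma)=\sum_tN_tq_{h_t}$. The $N_t$ are strictly decreasing, so $A$ attains its minimum value $A^*$ exactly on the sorted tours. The following lemma, proved below, describes $B$ on those tours.

\begin{lemma}\label{lem:first}
There is an integer $F$, computable in polynomial time, with these properties.
\begin{enumerate}[(a)]
\item For each satisfying assignment $x$, some sorted tour has $B=F+\price(x)$.
\item Each sorted tour with $B\le F+m$ encodes a satisfying assignment $x$ such that $B\ge F+\price(x)$.
\end{enumerate}
\end{lemma}

Let $B^*=F+\opt(\varphi)$. By part~(a), some tour $\sigma^*$ has $A(\sigma^*)=A^*$ and $B(\sigma^*)=B^*$. In particular $B^*\le M-1$. By~\eqref{eq:expand}, every optimal tour $\sigma$ satisfies
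\[
M^2A(\sigma)+M\,B(\sigma)\;\le\;\cost(\sigma)\;\le\;\cost(\sigma^*)\;<\;M^2A^*+M(B^*+1)\;\le\;M^2(A^*+1).
\]
Hence $A(\sigma)=A^*$, so $\sigma$ is sorted, and then $B(\sigma)\le B^*\le F+m$. By part~(b), $\sigma$ encodes a satisfying assignment $x$ with $F+\price(x)\le B(\sigma)\le F+\opt(\varphi)$. So $x$ has minimum price and $B(\sigma)=B^*$. The theorem follows with $\Theta=M^2A^*+MF$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Consider a sorted tour. The sizes $Q_t=q_{h_t}$ are the same for all such tours:
\[
(Q_{5i-4},\ldots,Q_{5i})=m\cdot(6i-4,\;6i-4,\;6i-2,\;6i-2,\;6i).
\]
For $1\le t\le5m$, \emph{slot} $t$ is the part of the tour between $h_{t-1}$ and $h_t$, where $h_0$ stands for the start at $o$. Slot $5m+1$ is the part after $h_{5m}$. Time spent in slot $t$ delays exactly $N_t$ heavy jobs (with $N_{5m+1}=0$).

For $t\le5m$, let $L_t$ be the distance between the locations of $h_{t-1}$ and $h_t$. Let $L_t+E_t$ be the distance actually traveled in slot $t$, so that $E_t\ge0$ is the detour made for light jobs. Let $t_\gamma$ be the slot containing the light job $\gamma$. Regrouping the terms of $B$ gives
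\begin{equation}\label{eq:B}
B=\sum_{i=1}^m W_i+\sum_{t=1}^{5m}N_tE_t+\sum_\gamma G_\gamma(t_\gamma),
\end{equation}
where
\[
W_i=\sum_{t=5i-4}^{5i}N_t\,(L_t+\delta_{h_t}),\qquad
G_\gamma(t)=N_t\,p_\gamma+\sum_{s<t}Q_s .
\]
We evaluate $W_i$ and $G_\gamma$, and then prove the two parts.

\medskip\noindent\emph{The blocks.}
Abbreviate $a_i,b_i,n_i$ to $a,b,n$. Note that $N_{5i-4}=n\ge5$ and that slot $5i-4$ starts at $o$. By~(S1), the two literals of $x_i$ are at distance $a+b$. The distances $L_t$ in the five slots of block $i$ are therefore as follows.
\[
\begin{array}{c|ccccc|l}
N_t & n & n-1 & n-2 & n-3 & n-4 & \sum N_tL_t\\ \hline
\pat+--+ & a & a+b & 0 & a+b & a & (4n-8)a+(2n-4)b\\
\pat-++- & b & a+b & 0 & a+b & b & (2n-4)a+(4n-8)b\\
\pat+-+- & a & a+b & a+b & a+b & b & (4n-6)a+(4n-10)b\\
\pat-+-+ & b & a+b & a+b & a+b & a & (4n-10)a+(4n-6)b
\end{array}
\]
The offsets contribute $(n-1)(\delta_i^++\delta_i^-)$ to $W_i$, plus the offset of the first job of the block. Define
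\[
f_i=(4n-8)(a+b)+(n-1)(\delta_i^++\delta_i^-).
\]
By the choice of the offsets, $W_i=f_i+\pi_i$ for $\pat+--+$, and $W_i=f_i$ for $\pat-++-$. The third pattern has the same first job as the first pattern, and its $W_i$ is larger by $2a+(2n-6)b\ge D$. Symmetrically, the fourth exceeds the second by at least $D$. So $W_i\ge f_i+D$ for the last two patterns.

\medskip\noindent\emph{The light jobs.}
Let clause $\gamma$ have variables $x_i$ and $x_k$, where $i<k$. Since $p_\gamma$ and all sizes are at most $6m^2$, and $N_t+(t-1)=5m$, we have $0\le G_\gamma(t)\le30m^3$. Also,
\[
G_\gamma(t+1)-G_\gamma(t)=Q_t-p_\gamma .
\]
The sequence $Q_{5i},\ldots,Q_{5k-5}$ runs from $6im$ to $6(k-1)m$, and any two terms at the same distance from its two ends sum to $2p_\gamma$. Its average is thus $p_\gamma$, so we may define
\[
g_\gamma=G_\gamma(5i)=G_\gamma(5k-4).
\]
For $t<5i$ we have $Q_t\le(6i-2)m\le p_\gamma-2m$. For $5k-4\le t\le 5m$ we have $Q_t\ge(6k-4)m\ge p_\gamma+2m$. Therefore
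\begin{equation}\label{eq:outside}
G_\gamma(t)\ge g_\gamma+2m\qquad\text{whenever } t<5i \text{ or } t>5k-4 .
\end{equation}
We take $F=\sum_if_i+\sum_\gamma g_\gamma$.

\medskip\noindent\emph{Part (a).}
Order the heavy jobs so as to encode $x$. Then slot $5i$ leads from the true literal of $x_i$ to $o$, and slot $5k-4$ leads from $o$ to the true literal of $x_k$. Put each light job $\gamma$ in slot $5i$ if its literal of $x_i$ is true. Otherwise its literal of $x_k$ is true, and we put it in slot $5k-4$. In either case $\gamma$ lies on the direct path of its slot. Serving the light jobs of each slot in their order along that path makes every $E_t$ zero. By~\eqref{eq:B}, $B=F+\price(x)$.

\medskip\noindent\emph{Part (b).}
All distances are multiples of $D$, so each nonzero $E_t$ is at least $D$. If some $E_t$ is nonzero, or some block has one of the last two patterns, then~\eqref{eq:B} gives
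\[
B\ge\sum_if_i+D\ge F-30rm^3+D>F+m .
\]
So neither happens. The tour therefore encodes some assignment $x$, and each light job in a slot $t\le5m$ lies on the direct path from $h_{t-1}$ to $h_t$.

Consider a clause $\gamma$ with variables $x_i$ and $x_k$, where $i<k$. Each slot $t$ with $5i<t<5k-4$ belongs to a block $l$ with $i<l<k$. Its direct path stays within the paths from $o$ to the two literals of $x_l$, and by~(S2) these do not contain the location of $\gamma$. So $\gamma$ is not in such a slot. With~\eqref{eq:outside}, this shows that $G_\gamma(t_\gamma)\ge g_\gamma$ for every clause. Hence $B\ge F+\price(x)$.

If some clause had $t_\gamma\notin\{5i,\,5k-4\}$, then~\eqref{eq:outside} would give $B\ge F+2m$, contrary to assumption. So $\gamma$ lies on the path between $o$ and the true literal of $x_i$ or of $x_k$. That literal is then on the leg of $\gamma$, and by~(S1) it is the literal that occurs in $\gamma$. Thus $x$ satisfies every clause.
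\end{proof}

\paragraph{Remarks.}
A small example shows how a light job couples two ties. Take $m=2$ and the single clause $\gamma=x_1\vee x_2$. The sizes are $4,4,8,8,12,16,16,20,20,24$, and $p_\gamma=12$. Slots $5$ and $6$ are equally good for $\gamma$, and any other slot adds at least $4$ to $B$. Slot $5$ passes $\gamma$ exactly when $x_1=1$, and slot $6$ passes it exactly when $x_2=1$. The job pays the minimum over its options, and this minimum expresses the disjunction.

The perturbation in~\cite{CGMY} raises a single weight, and it may be infinitesimal because it appears only in the analysis. Ours is part of the input, and $M$ becomes a number of copies in Lemma~\ref{lem:split}. This is why we use the explicit expansion~\eqref{eq:expand} in place of a limit.

The reduction uses an unbounded number of distinct processing times. We do not know the complexity of the problem on a line when that number is bounded by an arbitrary constant.

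\section*{Appendices}
\appendix

\section{Proof of Lemma~\ref{lem:formulas}}\label{sec:formulas}

We use two published results. First, vertex cover is NP-hard on planar graphs of maximum degree three~\cite{GJ}. Second, every planar graph of maximum degree at most four has a \emph{two-page embedding}, and one can be found in polynomial time~\cite{Bekos}. This is a linear order of the vertices together with a partition of the edges into two pages, such that no page contains edges $uv$ and $u'v'$ with $u<u'<v<v'$.

Let $G$ be a planar graph of maximum degree three with no isolated vertices. For each case of the lemma we build a spider formula $\varphi$ such that $\opt(\varphi)$ is the size of a minimum vertex cover of $G$.

\medskip\noindent\emph{Case (a): two legs.}
Fix a two-page embedding of $G$. Each vertex $v$ gets two consecutive variables, $X_v$ of price $1$ and $Y_v$ of price $0$, and these pairs are listed in the order of the embedding. The clauses are
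\begin{align*}
&X_v\vee Y_v &&\text{for each vertex } v,\\
&X_u\vee X_v &&\text{for each edge } uv \text{ on the first page},\\
&\neg Y_u\vee\neg Y_v &&\text{for each edge } uv \text{ on the second page}.
\end{align*}
In a satisfying assignment, $Y_v=0$ forces $X_v=1$, so $\{v:X_v=1\}$ is a vertex cover. Conversely, a cover $S$ gives a satisfying assignment of price $|S|$: set $X_v=1$ exactly for $v\in S$, and set $Y_v=1-X_v$.

Put all positive literals on one leg and all negative literals on the other, so that (S1) holds. View each clause as the pair $(i,k)$ of indices of its variables, with $i<k$, and say that it \emph{spans} $l$ if $i<l<k$. By the choice of embedding, no leg carries two clauses $(i,k)$ and $(i',k')$ with $i<i'<k<k'$. Give each literal of $x_l$ the level $r+1$ minus the number of clauses on its leg that span $l$.

Suppose that a clause $(i,k)$ spans $l$. Any clause on the same leg that spans $i$ or $k$ also spans $l$, since it does not cross $(i,k)$. The clause $(i,k)$ itself spans $l$ but neither $i$ nor $k$. So on this leg the level at $l$ is smaller than the levels at $i$ and $k$. This proves (S2).

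\medskip\noindent\emph{Case (b): all levels equal to $1$.}
Number the edges at each vertex $v$ from $1$ to $\deg v$. Give $v$ the variables
\[
Y_{v,1},\;X_{v,1},\;Y_{v,2},\;X_{v,2},\;\ldots,\;Y_{v,\deg v},\;X_{v,\deg v},
\]
in this order, and list the vertices in any order. The variables $X_{v,1}$ have price $1$, and all others have price $0$. The legs and clauses are as follows.
\begin{itemize}
\item An edge that is the $s$th at $u$ and the $t$th at $v$ has a leg with the literals $Y_{u,s}$ and $Y_{v,t}$, and the clause $Y_{u,s}\vee Y_{v,t}$.
\item Each pair $(v,t)$ has a leg with the literals $\neg Y_{v,t}$ and $X_{v,t}$, and the clause $\neg Y_{v,t}\vee X_{v,t}$. If $t<\deg v$, this leg also has the literal $\neg X_{v,t+1}$ and the clause $X_{v,t}\vee\neg X_{v,t+1}$.
\item Each literal $\neg X_{v,1}$ has a leg of its own.
\end{itemize}
Every literal is on exactly one leg, and (S1) holds. Every clause joins two literals that are consecutive on their leg in the order of the variables, so (S2) holds with all levels equal to $1$.

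In a satisfying assignment, $Y_{v,t}=1$ forces $X_{v,t}=\cdots=X_{v,1}=1$, so $\{v:X_{v,1}=1\}$ is a vertex cover. Conversely, given a cover $S$, set all variables of $v$ to $1$ if $v\in S$ and to $0$ otherwise. This satisfies the formula at price $|S|$. \qed

\section{Proof of Lemma~\ref{lem:split}}\label{sec:split}

The proof is a standard exchange argument. In a tour of $I^\Gamma$, a \emph{run} is a maximal sequence of consecutive copies of one job. Take an optimal tour with the fewest runs.

Suppose that some job has two runs, the first with $a$ copies and the second with $b$. Let $q$ be the processing time of one copy. Let $c$ be the number of jobs served between the two runs, and let $\tau$ be the time from the end of the first run to the start of processing in the second. Consider two modifications.
\begin{itemize}
\item Move the second run to just after the first. Its $b$ jobs finish earlier by $\tau$, and the $c$ intermediate jobs finish later by $bq$. By the triangle inequality, no other job is delayed. The cost increases by at most $b(cq-\tau)$.
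\item Move the first run to just before the second. By the triangle inequality, the $c$ intermediate jobs finish earlier by at least $aq$, the $a$ moved jobs finish later by at most $\tau$, and no other job is delayed. The cost increases by at most $a(\tau-cq)$.
\end{itemize}
One of these two bounds is nonpositive, and both modifications reduce the number of runs. This is a contradiction, so the chosen tour serves the copies of each job consecutively.

Tours of this kind correspond to tours of $I$, with the last copy of $j$ finishing at time $C_j$. The $\Gamma w_j$ copies of $j$ finish at intervals of $p_j/(\Gamma w_j)$, so their completion times sum to $\Gamma w_jC_j-\frac12p_j(\Gamma w_j-1)$. Summing over $j$ proves the lemma. \qed

\end{document}
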